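\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Quantum Lefschetz from a difference equation}
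\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.-P.~Lee's quantum Lefschetz theorem for sums of
convex and concave line bundles on a smooth projective variety. It consists of
one localization on graph space and an inspection of the leading pole in a
difference equation.
\end{abstract}

\maketitle

\emph{Notation.}
\begin{itemize}
\item $X$ is a connected smooth complex projective variety.
$A\subset H^*(X,\qq)$ is the subring spanned by algebraic cycles, graded by
codimension. We fix a basis $p_i=c_1(P_i)$, $1\le i\le N$, of $A^1$, with each
line bundle $P_i$ nef.
\item $\beta$ runs over the monoid generated in $H_2(X,\mathbb Z)$ by the
classes of rational curves. Its \emph{size} is its degree for a fixed ample
class. Only finitely many $\beta$ have size below a given bound.
\item $R[[q]]$ is the ring of formal sums $K=\sum_\beta q^\beta K_\beta$ with
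$K_\beta\in R$. We put $\Lambda=\qq[[q]]$, and $\fm\subset\Lambda$ is the ideal
of series without constant term.
\item A line bundle on $X$ is \emph{convex} if it has degree $\ge0$ on every
rational curve, and \emph{concave} if it has degree $<0$ on every rational
curve. Its \emph{sign} $\epsilon$ is $+1$ or $-1$ accordingly.
\item On $\mbar_{0,n}(X,\beta)$, the universal curve is $\pi$, the universal
map is $f$, and the first marking is $x$. The evaluation maps and cotangent
classes are $\ev_k$ and $\psi_k$, with $\ev=\ev_1$ and $\psi=\psi_1$.
\item $\ev^{\vir}_*\alpha$ is the Poincar\'e dual of
$\ev_*(\alpha\cap[\,\cdot\,]^{\vir})$.
\item $e_w(V)=\sum_k c_k(V)\,w^{\rk V-k}$ for a vector bundle $V$.
\item $O(\hbar^{-k})$ denotes a series containing only the powers
$\hbar^{-k},\hbar^{-k-1},\dots$.
\end{itemize}

\section{Introduction}

\subsection{Statement of the main results}
Let $E=\bigoplus_jL_j=E^+\oplus E^-$, where $E^+$ is a sum of convex line
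bundles and $E^-$ a sum of concave ones. Let $\epsilon_j$ be the sign of $L_j$,
and write $d_j=\la c_1(L_j),\beta\ra$. For $\beta\ne0$, consider the bundle
$E_\beta=R^0\pi_*f^*E^+\oplus R^1\pi_*f^*E^-$ on $\mbar_{0,1}(X,\beta)$, and put
\begin{gather*}
J_X(\beta)=\ev^{\vir}_*\frac1{\hbar(\hbar-\psi)},\qquad
J^E_X(\beta)=\ev^{\vir}_*\frac{\ctop(E_\beta)}{\hbar(\hbar-\psi)},\\
I^E_X(\beta)=J_X(\beta)
\prod_{\epsilon_j=1}\ \prod_{k=0}^{d_j}\bigl(c_1(L_j)+k\hbar\bigr)
\prod_{\epsilon_j=-1}\ \prod_{k=d_j+1}^{-1}\bigl(c_1(L_j)+k\hbar\bigr).
\end{gather*}
In degree zero, $J_X(0)=1$ and $J^E_X(0)=I^E_X(0)=\ctop(E^+)/\ctop(E^-)$; see
Remark~\ref{r:zero}. The two series to be compared are
\[
J^E_X=e^{(t_0+\sum p_it_i)/\hbar}\sum_\beta q^\beta J^E_X(\beta),\qquad
I^E_X=e^{(t_0+\sum p_it_i)/\hbar}\sum_\beta q^\beta I^E_X(\beta).
\]
A \emph{mirror transformation} is a substitution
\begin{equation}\label{e:mirror}
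t_0\mapsto t_0+f_0+\hbar\log F,\qquad t_i\mapsto t_i+f_i,\qquad
q^\beta\mapsto q^\beta e^{\sum_{i=1}^N f_i\la p_i,\beta\ra},
\end{equation}
with $F\in1+\fm$ and $f_0,\dots,f_N\in\fm$. These substitutions form a group.

\begin{theorem}[{\cite[Theorem 1]{Lee}}]\label{t:1}
Suppose that
\[
\deg q^\beta:=\la c_1(T_X)-c_1(E^+)+c_1(E^-),\beta\ra\ge0
\quad\text{for all }\beta .
\]
Then a mirror transformation carries $J^E_X$ to $I^E_X$. In particular, it
carries $\int_XJ^E_X$ to $\int_XI^E_X$.
\end{theorem}

Lee states the integrated identity, for $L_j$ restricted from convex or concave
line bundles on a product of projective spaces containing $X$. Such $L_j$ are
convex or concave in our sense, and we shall not need the embedding. His
criterion for the transformation to be trivial also follows.

\begin{theorem}[{cf.\ \cite[Theorem 2]{Lee}}]\label{t:2}
In the situation of Theorem~\ref{t:1}, we have $J^E_X=I^E_X$ if
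$\deg q^\beta+\rk E^-\ge2$ for all $\beta\neq0$.
\end{theorem}

\begin{remark}\label{r:zero}
When $E^-\ne0$, the common degree zero term is a formal symbol.
Theorem~\ref{t:1} is then the identity obtained by subtracting that term from
both sides, and this is an identity of ordinary cohomology classes. Indeed, for
$\rk E^-\ge2$ the transformation is trivial. For a line bundle $E^-=L$ it
translates $\sum p_it_i$ by $s\,c_1(L)$ with $s\in\fm$, so the symbol enters
only through
\begin{equation}\label{e:symbol}
\ctop(E^+)\,\frac{e^{s\,c_1(L)/\hbar}-1}{c_1(L)}
:=\ctop(E^+)\sum_{k\ge1}\frac{s^kc_1(L)^{k-1}}{k!\,\hbar^k}.
\end{equation}
These assertions are proved in \S\ref{ss:t1}.
\end{remark}

\begin{remark}
The series $f_0$ involves only monomials with $\deg q^\beta=1$. It is not
displayed in \cite[\S4]{Lee}, but it cannot be omitted in general. For
$X=\pp^1$ and $E=\so(1)$, one has $\int_XJ^E_X=e^{t_0/\hbar}$ and
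$\int_XI^E_X=e^{(t_0+q)/\hbar}$.
\end{remark}

\subsection{Relation to earlier proofs}
The first proofs, by Givental \cite{Gi1,Gi2}, Lian--Liu--Yau \cite{LLY} and Kim
\cite{Ki1,Ki2}, use a torus action on $X$. Lee \cite{Lee}, building on Bertram
\cite{Be}, treats general $X$. He maps graph space to the linear sigma model,
decomposes an Euler class by MacPherson's graph construction, and sums the
boundary terms into a change of variables. Gathmann \cite{Ga} treats very ample
hypersurfaces by means of relative invariants. For GIT targets, mirror formulas
also follow from quasimap wall-crossing \cite{CK,Wa}.

The standard proof today is that of Coates and Givental \cite{CG}, and its
shortest form known to us is \cite[\S4]{CCIT}. It rests on the quantum
Riemann--Roch theorem, obtained from Grothendieck--Riemann--Roch on the
universal curve. It also needs the geometry of the Lagrangian cone, obtained
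from the string, dilaton and topological recursion relations. That approach
gives more than Theorem~\ref{t:1}: it covers the big $J$-function and needs no
positivity. We do not reprove those extensions.

The proof below uses none of these constructions. Beyond basic properties of
virtual classes, its only outside input is the virtual localization formula
\cite{GP}. No stable map in it has more than two markings.

\subsection{Relation to shift operators}
We deform the two series by a parameter $\lambda$. The deformed $I$-function
satisfies an evident difference equation for $\lambda\mapsto\lambda+\hbar$.
Localization shows that the deformed $J$-function satisfies the same equation
up to an error which, after a triangular change of frame, has no pole at
$\hbar=0$. The mirror transformation makes the difference of the two functions
$O(\hbar^{-2})$. The leading pole of the first nonzero term of this difference
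must then solve a first order differential equation in $\lambda$. Its degree in
$\lambda$ is too small for that.

Several ingredients are borrowed. Polynomiality on graph space, and its use in
a degree-by-degree uniqueness argument, are due to Givental \cite{Gi1,Gi2}.
Comparing the twisted and untwisted theories at $\lambda=\infty$ is part of
\cite{CG}. Twisting by $\so_{\pp^1}(\pm1)$ in order to shift $\lambda$ is the
shift operator construction of \cite{OP,BMO}, which goes back to Seidel
\cite{Se}. The second half of our Proposition~\ref{p:shift} is a version of its
intertwining property \cite[Theorem 3.14]{Ir}, and we prove it directly.

The closest work in method is Iritani's proof of the toric mirror theorem by
shift operators \cite{Ir}. There the torus has isolated fixed points, whereas
scaling the fibres of $E$ fixes all of $X$. The step that we believe to be new
is the leading pole argument of \S\ref{ss:pole}, which takes the place of
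quantum Riemann--Roch.

\section{Twisted invariants and graph space}

\subsection{One-point and two-point invariants with a parameter}
Convex and concave bundles behave alike once they are twisted down at a
marking.

\begin{lemma}\label{l:V}
Let $\pi:C\to B$ be a family of nodal curves of genus zero, with a section $x$
in the smooth locus. Let $\epsilon=\pm1$, and let $M$ be a line bundle with
$\epsilon\deg M\ge0$ on each component of each fibre. Put
$V(M)=R^0\pi_*M(-x)$ if $\epsilon=1$, and $V(M)=R^1\pi_*M(-x)$ if
$\epsilon=-1$. Then the other direct image vanishes, and $V(M)$ is a vector
bundle of rank $|\deg M|$ whose formation commutes with base change.
\end{lemma}

\begin{proof}
If a node $y$ cuts a curve into $C'\ni x$ and $C''$, there is an exact sequence
\begin{equation}\label{e:cut}
0\to M|_{C''}(-y)\to M(-x)\to M|_{C'}(-x)\to0 .
\end{equation}
Cutting a fibre at all its nodes filters $M(-x)$ with quotients $M|_{D}(-1)$,
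one for each component $D\cong\pp^1$. These have no $H^1$ if $\epsilon=1$, and
no $H^0$ if $\epsilon=-1$. Now apply Riemann--Roch and base change.
\end{proof}

Set
\[
\cH=A[\lambda,\hbar^{\pm1}][[q]],\qquad \cH_+=A[\lambda,\hbar][[q]],\qquad
u_j=c_1(L_j)+\epsilon_j\lambda .
\]
Each $u_j$ is invertible in $A[\lambda^{\pm1}]$, because $c_1(L_j)$ is
nilpotent. On $\mbar_{0,n}(X,\beta)$, $n=1,2$, let
\[
\Theta(\lambda)=\prod_je_{\epsilon_j\lambda}\bigl(V(f^*L_j)\bigr).
\]
The deformed series are the following elements of $\cH$:
\begin{align*}
\cJ&=1+\sum_{\beta\ne0}q^\beta\,\ev^{\vir}_*
\frac{\Theta(\lambda)}{\hbar(\hbar-\psi)},\\
\cI&=\sum_\beta q^\beta J_X(\beta)
\prod_{\epsilon_j=1}\ \prod_{k=1}^{d_j}(u_j+k\hbar)
\prod_{\epsilon_j=-1}\ \prod_{k=d_j+1}^{0}(u_j+k\hbar).
\end{align*}
Using $\mbar_{0,2}(X,\beta)$, define also
\[
S(a)=a+\sum_{\beta\ne0}q^\beta\,\ev^{\vir}_*
\frac{\Theta(\lambda)\,\ev_2^*a}{-\hbar-\psi_2}\qquad(a\in A),
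\]
and extend $S$ to $\cH$ linearly over $\qq[\lambda,\hbar^{\pm1}][[q]]$.

\subsection{Virtual localization}
Let $\cc^*$ act on $\pp^1$ so that $T=T_0\pp^1$ has weight $\hbar$. It then
acts on the graph space $G=\mbar_{0,1}(X\times\pp^1,(\beta,1))$. Write
$(f,\phi)$ for the universal map and $\ev=f(x):G\to X$. The formula of Graber
and Pandharipande \cite{GP} states that, with $\hbar$ inverted,
\begin{equation}\label{e:GP}
[G]^{\vir}=\sum_Z\iota_{Z*}\frac{[Z]^{\vir}}{e(N^{\vir}_Z)} .
\end{equation}
The sum is over the fixed loci. The fixed and moving parts of the deformation
theory define $[Z]^{\vir}$ and $N^{\vir}_Z$ respectively.

Let $\xi$ be the pull-back by $\phi(x)$ of the equivariant class of
$\infty\in\pp^1$. It vanishes on the fixed loci with $\phi(x)=0$ and equals
$-\hbar$ on the others. We recall the standard description of the latter; see
\cite{Gi1} or the proof of \cite[Theorem 3.14]{Ir}.

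The domain is $C_0\cup\pp^1\cup C_\infty$. On the middle component $\phi$ is
the identity and $f$ has a constant value $y$. The curves $C_0$ and
$C_\infty\ni x$ lie over $0$ and $\infty$. So these loci are
\[
Z=\mbar_{0,1}(X,\beta_0)\times_X\mbar_{0,2}(X,\beta_\infty),\qquad
\beta_0+\beta_\infty=\beta,
\]
where the fibre product uses $\ev$ on the left and $\ev_2$ on the right. A
factor of degree zero is read as $X$; its curve is a point, and $V=0$,
$\Theta=1$ on it.

The complex $R\Gamma(C,f^*T_X)$ has weight zero, and is glued from the
corresponding complexes of $C_0$ and $C_\infty$ along $T_yX$. The bundle
$\phi^*T_{\pp^1}$ has no $H^1$, and its sections have weights
$\hbar,0,-\hbar$. Automorphisms of the middle component cancel the weight $0$,
and also the weight $\hbar$ if $\beta_0=0$. The remaining moving directions
smooth the nodes on the middle component. Hence $[Z]^{\vir}$ is the Gysin
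pull-back, along the diagonal of $X$, of the product of the two virtual
classes, and
\begin{equation}\label{e:normal}
\frac{\xi|_Z}{e(N^{\vir}_Z)}
=\frac1{\hbar(\hbar-\psi)}\boxtimes\frac1{-\hbar-\psi_2}.
\end{equation}
Here $\boxtimes$ is the product of classes pulled back from the two factors of
$Z$. The first fraction is replaced by $1$ if $\beta_0=0$, and the second if
$\beta_\infty=0$.

\begin{lemma}\label{l:loc}
For each $\beta$, let $\alpha_\beta$ be an algebraic class on
$\mbar_{0,1}(X,\beta)$ with coefficients in $\qq[\lambda,\hbar]$. Suppose that
every graph space carries a polynomial $\omega$ in $\lambda$, $\hbar$ and
equivariant Chern classes, such that
$\omega|_Z=\alpha_{\beta_0}\boxtimes\Theta(\lambda)$ for all $Z$ as above. Then
\[
S\Bigl(\alpha_0+\sum_{\beta\ne0}q^\beta\,\ev^{\vir}_*
\frac{\alpha_\beta}{\hbar(\hbar-\psi)}\Bigr)\in\cH_+ .
\]
\end{lemma}

\begin{proof}
Since $G$ is proper, $\ev^{\vir}_*(\xi\omega)$ lies in $A[\lambda,\hbar]$.
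Compute it by \eqref{e:GP} and \eqref{e:normal}, pushing forward from $Z$ to
its second factor and then to $X$. The result is the coefficient of $q^\beta$
in the displayed series.
\end{proof}

\section{The difference equation}

For $p\in A^1$, let $\partial_pq^\beta=\la p,\beta\ra q^\beta$ and
$\nabla_p=p+\hbar\partial_p$. Let $\cD$ be the set of operators on $\cH$ that
are polynomials in the $\nabla_{p_i}$, with coefficients in
$\Lambda[\lambda,\hbar]$ written on the left. It is a ring, since
$[\nabla_p,c]=\hbar\,\partial_pc$ for a coefficient $c$.

Put $a_j=(1+\epsilon_j)/2$ and
\[
U_\beta=\prod_j\bigl(u_j+(d_j+a_j)\hbar\bigr),\qquad\text{so that}\quad
U_0=\prod_j(u_j+a_j\hbar).
\]
Define two operators on $\cH$, each acting separately on the coefficients of
the $q^\beta$:
\[
(\sT K)_\beta=U_0\,K_\beta(\lambda+\hbar),\qquad
(\sU K)_\beta=U_\beta\,K_\beta(\lambda).
\]
Then $\sU=\prod_j(\nabla_{c_1(L_j)}+\epsilon_j\lambda+a_j\hbar)$ belongs to
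$\cD$. The shift of $\lambda$ replaces $u_j$ by $u_j+\epsilon_j\hbar$ and does
not affect $J_X(\beta)$. So the products in $\cI$ telescope, and
\begin{equation}\label{e:diff}
\sT\cI=\sU\cI .
\end{equation}
The next proposition is the counterpart of this equation for $\cJ$.

\begin{proposition}\label{p:shift}
$S(D\cJ)\in\cH_+$ for every $D\in\cD$, and $S(\sT\cJ)\in\cH_+$.
\end{proposition}

\begin{proof}
Let $L$ be a convex or concave line bundle of sign $\epsilon$, and put
$a=(1+\epsilon)/2$. Give $\so_{\pp^1}([0])$ its natural linearization, which
has fibre $T$ at $0$ and trivial fibre at $\infty$. Lemma~\ref{l:V} provides
two equivariant vector bundles on $G$:
\[
W(L)=V(f^*L),\qquad W'(L)=V\bigl(f^*L\otimes\phi^*\so(\epsilon[0])\bigr).
\]
Let $V_0$ and $V_\infty$ be the bundles $V(f^*L)$ of the two factors of $Z$,
with trivial action. Apply \eqref{e:cut} at the nodes on the middle component.
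In the equivariant $K$-group of $Z$ this gives
\begin{equation}\label{e:W}
W(L)|_Z=V_0+V_\infty,\qquad
W'(L)|_Z=V_0\otimes T^{\epsilon}+L_y\otimes T^{a}+V_\infty .
\end{equation}
To see the contributions of the middle component, note that $\so(-[\infty])$
has no cohomology, that $H^0(\so([0]-[\infty]))=T$, and that
$H^1(\so(-[0]-[\infty]))=H^1(\omega_{\pp^1})$ has weight zero.

Each $P_i$ is convex. By \eqref{e:W}, the class
$h_i=c_1(W'(P_i))-c_1(W(P_i))-\hbar$ restricts on $Z$ to
$y^*p_i+\la p_i,\beta_0\ra\hbar$. For a monomial $Q$ in $N$ variables, take
\[
\omega=Q(h_1,\dots,h_N)\prod_je_{\epsilon_j\lambda}\bigl(W(L_j)\bigr).
\]
Lemma~\ref{l:loc} applies with
$\alpha_\beta=Q\bigl(\ev^*p_i+\la p_i,\beta\ra\hbar\bigr)\,\Theta(\lambda)$,
and gives $S(Q(\nabla_{p_i})\cJ)\in\cH_+$. The first assertion follows by
linearity.

For the second, take
$\omega=\prod_je_{\epsilon_j\lambda}\bigl(W'(L_j)\bigr)$. Since
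$e_{\epsilon\lambda}(V_0\otimes T^\epsilon)=e_{\epsilon(\lambda+\hbar)}(V_0)$,
formula \eqref{e:W} shows that Lemma~\ref{l:loc} applies with
$\alpha_\beta=\ev^*(U_0)\,\Theta(\lambda+\hbar)$. It gives
$S(\sT\cJ)\in\cH_+$.
\end{proof}

\section{Conclusion of the proofs}

\subsection{Mirror transformation}\label{ss:mirror}
From now on assume that $\deg q^\beta\ge0$ for all $\beta$. Give $\lambda$ and
$\hbar$ degree one. The virtual dimension of $\mbar_{0,1}(X,\beta)$ is
$\dim X+\la c_1(T_X),\beta\ra-2$, so $J_X(\beta)$ has degree
$-\la c_1(T_X),\beta\ra$. Thus $\cI$ is homogeneous of degree zero, and its
coefficient of $\hbar^{-k}$ has degree $k$. As $A[\lambda][[q]]$ has no
elements of negative degree,
\begin{equation}\label{e:asym}
\cI=F\Bigl(1+\frac\tau\hbar\Bigr)+O(\hbar^{-2}),\qquad
\tau=f_0+g\lambda+\sum_{i=1}^Nf_ip_i,
\end{equation}
with $F\in1+\fm$ and $g,f_0,\dots,f_N\in\fm$. Let $\sigma$ be the substitution
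of $q$ in \eqref{e:mirror}. It is an automorphism of both $\Lambda$ and $\cH$.
Define an invertible operator on $\cH$ by
\[
\Phi K=Fe^{\tau/\hbar}\,\sigma(K).
\]

\begin{theorem}\label{t:3}
$\cI=\Phi\cJ$.
\end{theorem}

Put $\Delta=\Phi\cJ-\cI$ and $n(\beta)=\sum_j\epsilon_jd_j=\sum_j|d_j|$. We
record three properties of $\Delta$, and then show that they force it to
vanish.

\begin{lemma}\label{l:Delta}
\leavevmode
\begin{enumerate}
\item[(a)] $\Delta=O(\hbar^{-2})$.
\item[(b)] $\deg_\lambda\Delta_\beta<n(\beta)$ whenever $\Delta_\beta\ne0$.
\item[(c)] $S\Phi^{-1}(\sT-\sU)\Delta\in\cH_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{e:asym} and $\cJ=1+O(\hbar^{-2})$.

(b) Since $n$ is additive, the series $K$ with
$\deg_\lambda K_\beta\le n(\beta)$ for all $\beta$ form a subring
$\cB\subset\cH$. Those for which all the inequalities are strict form an ideal
$\fb$. Both are closed under $q$-adic limits. As $V(f^*L_j)$ has rank $|d_j|$,
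\[
\cI\equiv\sum_\beta q^\beta J_X(\beta)\prod_j(\epsilon_j\lambda)^{|d_j|}
\equiv\cJ\pmod\fb .
\]
The middle series is $1+O(\hbar^{-2})$. By \eqref{e:asym}, $F-1$ and $F\tau$
therefore lie in $\fb$, and hence so do $\tau$ and the $f_i$. It follows that
$\Phi$ induces the identity on $\cB/\fb$, so $\Delta\in\fb$.

(c) Shifting $\lambda$ by $\hbar$ multiplies $e^{\tau/\hbar}$ by $e^g$. This
and the chain rule give
\begin{align*}
\sT\Phi&=e^g\,\Phi\sT,\\
\nabla_p\Phi&=\Phi\nabla_p+\sum_{i=1}^N(\partial_pf_i)\,\Phi\nabla_{p_i}
+\bigl(\partial_p(\hbar\log F+f_0+g\lambda)\bigr)\,\Phi .
\end{align*}
Moreover $c\,\Phi=\Phi\,\sigma^{-1}(c)$ for $c\in\Lambda[\lambda,\hbar]$. Hence
$\Phi^{-1}\sT\Phi=\sigma^{-1}(e^g)\,\sT$ and $\Phi^{-1}\cD\Phi\subset\cD$. By
\eqref{e:diff},
\[
S\Phi^{-1}(\sT-\sU)\Delta
=\sigma^{-1}(e^g)\,S(\sT\cJ)-S\bigl((\Phi^{-1}\sU\Phi)\cJ\bigr).
\]
Both terms lie in $\cH_+$ by Proposition~\ref{p:shift}.
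\end{proof}

\subsection{The leading pole}\label{ss:pole}
\begin{proof}[Proof of Theorem~\ref{t:3}]
Suppose that $\Delta\ne0$, and choose $\beta$ of least size with
$\Delta_\beta\ne0$. The operators $S$ and $\Phi^{-1}$ leave unchanged the terms
of least size in any series. So Lemma~\ref{l:Delta}(c) says that
\begin{equation}\label{e:first}
\bigl((\sT-\sU)\Delta\bigr)_\beta
=U_0\bigl(\Delta_\beta(\lambda+\hbar)-\Delta_\beta(\lambda)\bigr)
-(U_\beta-U_0)\,\Delta_\beta(\lambda)
\end{equation}
contains no negative power of $\hbar$. Write
\[
\Delta_\beta=v(\lambda)\,\hbar^{-m}+(\text{higher powers of }\hbar),\qquad
0\ne v\in A[\lambda].
\]
By Lemma~\ref{l:Delta}(a), $m\ge2$. The coefficient of $\hbar^{1-m}$ in
\eqref{e:first} must therefore vanish. This coefficient is
$\bigl(\prod_ju_j\bigr)\bigl(dv/d\lambda-\sum_jd_ju_j^{-1}v\bigr)$. Hence, in
$A[\lambda^{\pm1}]$,
\[
\frac{dv}{d\lambda}=\sum_j\frac{d_j}{u_j}\,v
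=\Bigl(\frac{n(\beta)}\lambda+O(\lambda^{-2})\Bigr)v .
\]
Let $v_k\lambda^k$ be the top term of $v$. Comparing coefficients of
$\lambda^{k-1}$ gives $kv_k=n(\beta)v_k$, so $k=n(\beta)$. This contradicts
Lemma~\ref{l:Delta}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{t:1}}\label{ss:t1}
It remains to remove the twist at the marking and set $\lambda=0$. For
$\beta\ne0$, restriction to $x$ gives exact sequences on
$\mbar_{0,1}(X,\beta)$:
\begin{align*}
0\to V(f^*L_j)\to R^0\pi_*f^*L_j\to\ev^*L_j\to0&\qquad(\epsilon_j=1),\\
0\to\ev^*L_j\to V(f^*L_j)\to R^1\pi_*f^*L_j\to0&\qquad(\epsilon_j=-1).
\end{align*}
Put $\theta=\prod_ju_j^{\epsilon_j}$. By the projection formula,
$\theta\cJ_\beta$ is polynomial in $\lambda$, with value $J^E_X(\beta)$ at
$\lambda=0$. By inspection, $\theta\cI_\beta$ is polynomial in $\lambda$, with
value $I^E_X(\beta)$ at $\lambda=0$. Multiplying Theorem~\ref{t:3} by $\theta$
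gives
\begin{equation}\label{e:final}
\sum_{\beta\ne0}q^\beta\,\theta\cI_\beta
=\theta\bigl(Fe^{\tau/\hbar}-1\bigr)
+Fe^{\tau/\hbar}\sum_{\beta\ne0}\sigma(q^\beta)\,\theta\cJ_\beta .
\end{equation}

Consider the first term on the right, and let $r=\rk E^-$. For $\beta\ne0$, the
product attached to each concave $L_j$ in $\cI_\beta$ contains the factor with
$k=0$. Therefore
\begin{equation}\label{e:factor}
\cI=1+K\prod_{\epsilon_j=-1}u_j,
\end{equation}
where $K\in\cH$ is homogeneous of degree $-r$ and $K_0=0$. There are three
cases.
\begin{itemize}
\item If $r=0$, then $\theta$ is a polynomial with value $\ctop(E)$ at
$\lambda=0$.
\item If $r=1$ and $E^-=L$, then $K=s/\hbar+O(\hbar^{-2})$ with $s\in\fm$. So
$F=1$ and $\tau=s\,(c_1(L)-\lambda)$. The term in question is polynomial in
$\lambda$ in each degree $\beta$, with value \eqref{e:symbol} at $\lambda=0$.
\item If $r\ge2$, then $K=O(\hbar^{-2})$. So $F=1$ and $\tau=0$, and the term
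vanishes.
\end{itemize}
In each case, set $\lambda=0$ in \eqref{e:final} and multiply by
$e^{(t_0+\sum p_it_i)/\hbar}$. The result says that the transformation
\eqref{e:mirror}, with $F$ and the $f_i$ taken from \eqref{e:asym}, carries
$J^E_X$ to $I^E_X$. \qed

\subsection{Proof of Theorem~\ref{t:2}}
In \eqref{e:factor}, the coefficient $K_\beta\in A[\lambda,\hbar^{\pm1}]$ has
degree $-r-\deg q^\beta\le-2$ for every $\beta\neq0$. Hence
$\cI=1+O(\hbar^{-2})$. So $F=1$ and $\tau=0$, and the mirror transformation is
the identity. \qed

\begin{thebibliography}{CCIT}

\bibitem[Be]{Be} A.~Bertram, \emph{Another way to enumerate rational curves
with torus actions}, Invent. Math. \textbf{142} (2000), 487--512.

\bibitem[BMO]{BMO} A.~Braverman, D.~Maulik and A.~Okounkov, \emph{Quantum
cohomology of the Springer resolution}, Adv. Math. \textbf{227} (2011),
421--458.

\bibitem[CK]{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Wall-crossing in genus
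zero quasimap theory and mirror maps}, Algebr. Geom. \textbf{1} (2014),
400--448.

\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng,
\emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J.
\textbf{147} (2009), 377--438.

\bibitem[CG]{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch,
Lefschetz and Serre}, Ann. of Math. (2) \textbf{165} (2007), 15--53.

\bibitem[Ga]{Ga} A.~Gathmann, \emph{Relative Gromov--Witten invariants and the
mirror formula}, Math. Ann. \textbf{325} (2003), 393--412.

\bibitem[Gi1]{Gi1} A.~Givental, \emph{Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[Gi2]{Gi2} A.~Givental, \emph{A mirror theorem for toric complete
intersections}, in Topological field theory, primitive forms and related
topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual
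classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem[Ir]{Ir} H.~Iritani, \emph{Shift operators and toric mirror theorem},
Geom. Topol. \textbf{21} (2017), 315--343; arXiv:1411.6840.

\bibitem[Ki1]{Ki1} B.~Kim, \emph{Quantum hyperplane section theorem for
homogeneous spaces}, Acta Math. \textbf{183} (1999), 71--99.

\bibitem[Ki2]{Ki2} B.~Kim, \emph{Quantum hyperplane section principle for
concavex decomposable vector bundles}, arXiv:math/9905179.

\bibitem[Lee]{Lee} Y.-P.~Lee, \emph{Quantum Lefschetz hyperplane theorem},
Invent. Math. \textbf{145} (2001), 121--149. References are to
arXiv:math/0003128.

\bibitem[LLY]{LLY} B.~Lian, K.~Liu and S.-T.~Yau, \emph{Mirror principle I},
Asian J. Math. \textbf{1} (1997), 729--763.

\bibitem[OP]{OP} A.~Okounkov and R.~Pandharipande, \emph{The quantum
differential equation of the Hilbert scheme of points in the plane}, Transform.
Groups \textbf{15} (2010), 965--982.

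\bibitem[Se]{Se} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and
invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997),
1046--1095.

\bibitem[Wa]{Wa} J.~Wang, \emph{A mirror theorem for Gromov--Witten theory
without convexity}, arXiv:1910.14440.

\end{thebibliography}

\end{document}
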